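\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\EM}[1]{\mathsf{EM}(#1)}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\emb}{\rightarrowtail}

\begin{document}

\title[A short proof of the categorical FVM theorem]{A short proof of the
categorical Feferman--Vaught--Mostowski theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jakl, Marsden and Shah proved a Feferman--Vaught--Mostowski (FVM) theorem in
which logics are represented by comonads and operations on models by functors.
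Their argument lifts the operation to a functor between categories of
coalgebras, and then transfers each hypothesis to that functor. We give a
direct proof of the theorem in its full generality. It needs no lifted functor
and rests on one elementary lemma about partial sections.

For the Ehrenfeucht--Fra\"iss\'e, pebbling and modal comonads the sections can
be chosen to be total. We deduce that, for these comonads, two hypotheses of
the theorem can be omitted: preservation of embeddings by the operation, and
minimality of decompositions.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{composition theorem} reduces questions about a structure to questions
about the pieces it is made from. The subject goes back to Mostowski's work on
direct products~\cite{Mos52} and to the generalised products of Feferman and
Vaught~\cite{FV59}, and it now has many algorithmic uses~\cite{Mak04}. An FVM
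theorem for an operation $H$ and logics $L_1,\dots,L_n,L$ says that
\[
  A_1\equiv_{L_1}B_1,\ \dots,\ A_n\equiv_{L_n}B_n
  \quad\text{implies}\quad
  H(A_1,\dots,A_n)\equiv_L H(B_1,\dots,B_n).
\]

\emph{Game comonads}~\cite{ADW17,AS21} allow such statements to be made for many
logics at once. A model comparison game is encoded by a comonad $\C$, the plays
in $A$ form the cofree coalgebra $FA$, and a winning strategy for Duplicator is
a span $FA\leftarrow Z\to FB$ of open pathwise-embeddings. The main theorem of
Jakl, Marsden and Shah~\cite[Theorem~6.9]{JMS25} is an FVM theorem for the
resulting equivalence. It applies when $H$ preserves embeddings and has a
Kleisli law for which paths admit minimal decompositions. Its proof passes
through eleven intermediate results, which construct and analyse a lifting of
$H$ to coalgebras.

We prove the same theorem directly. The idea is to look at \emph{partial
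sections} of a leg $f\colon Z\to FA$, that is, at parts of $Z$ which $f$ embeds
into $FA$. In game terms, a partial section fixes Duplicator's answers to some
of the plays in $A$. Along a partial section there is nothing left to choose,
and a lifting problem for the composite structure is solved by cancelling a
monomorphism. Both properties required of the new span, openness and being a
pathwise-embedding, then come down to finding a large enough partial section.

Section~\ref{s:prelim} contains the definitions, and Section~\ref{s:full} the
whole proof. The remaining sections are by-products.
Section~\ref{s:exist} recovers the theorem for existential fragments.
Section~\ref{s:tree} uses total sections to remove two hypotheses when the
cofree coalgebras are trees.

\subsection*{Related Work}
Theorems~\ref{t:full} and~\ref{t:exist}, and the framework in which they are
stated, are due to Jakl, Marsden and Shah~\cite{JMS22,JMS23,JMS25}. All earlier
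proofs that we know of use the lifted functor. From~\cite{JMS25} we keep the
equaliser serving as the apex of the new span, its universal property, and the
calculation (H2) below. These descend from the theory of bilinear maps for
monads~\cite{Kock71}, and we prove what we use of them.
Remark~\ref{r:compare} compares the two proofs in detail.

Describing bisimulations by open maps is an idea of Joyal, Nielsen and
Winskel~\cite{JNW96}. Our use of sections is closest to the \emph{locally
invertible pairs} of Abramsky and Shah~\cite[Section~3]{AS18}, which present a
back-and-forth strategy as a family of one-sided strategies. In particular,
Lemma~\ref{l:total} is an abstract form of their argument extending a position
to a Kleisli morphism. The tree-like objects of Section~\ref{s:tree} are
modelled on the objects of arboreal categories~\cite{AR23,JR26}. We have not
found Theorem~\ref{t:tree} in the literature.

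\section{Preliminaries}\label{s:prelim}

\subsection{Comonads and coalgebras}
For a comonad $(\C,\eps,\delta)$ we write $\EM\C$ for the Eilenberg--Moore
category and $FA=(\C A,\delta_A)$ for the cofree coalgebra on $A$. We use the
letters $\eps,\delta,F$ for every comonad, omit forgetful functors, and write
composition as juxtaposition. Given a coalgebra $(X,\xi)$ and a morphism
$x\colon X\to A$ of the base category,
\[
  x^*=\C(x)\,\xi\colon X\to FA
\]
is the unique coalgebra morphism with $\eps x^*=x$. Thus a coalgebra morphism
into $FA$ is determined by its composite with $\eps$.

\subsection{Open pathwise-embeddings}
A \emph{filler} of a commutative square $fe=mh$ is a morphism $j$ with $jh=e$
and $fj=m$:
\[
\begin{tikzcd}
  \bullet \arrow[r,"h"] \arrow[d,"e"'] &
  \bullet \arrow[d,"m"] \arrow[dl,dashed,"j"'] \\
  \bullet \arrow[r,"f"'] & \bullet
\end{tikzcd}
\]
A \emph{proper factorisation system} consists of a class of epimorphisms, the
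\emph{quotients}, and a class of monomorphisms, the \emph{embeddings}
($\emb$). Both classes contain the isomorphisms and are closed under
composition, every morphism is a quotient followed by an embedding, and the
square above has a filler whenever $h$ is a quotient and $f$ is an embedding.
It is standard that if $vu$ is an embedding then so is $u$~\cite{FK72}.

A \emph{path category} is a category with a proper factorisation system and an
arbitrary class of objects, called \emph{paths}. A \emph{path embedding} is an
embedding whose domain is a path. A morphism $f$ is
\begin{itemize}
\item a \emph{pathwise-embedding} if $fe$ is an embedding for each path
  embedding $e$ into its domain;
\item \emph{open} if each square $fe=mh$ in which $e,h,m$ are path embeddings
  has a filler.
\end{itemize}

Throughout, base categories carry proper factorisation systems, comonads
preserve embeddings, and a coalgebra morphism is a quotient or an embedding
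when its underlying morphism is one. This is the setting of the original
theorem; see \cite[Lemma~5.5 and the proofs in Section~6.2]{JMS25} and
\cite[Section~3.4]{JMS22}. When $\EM\C$ is a path category in this way,
$A\equiv_\C B$ means that there is a span $FA\leftarrow Z\to FB$ of open
pathwise-embeddings.

\subsection{Kleisli laws}
Fix comonads $\C$ on $\CC$ and $\D$ on $\CD$ whose categories of coalgebras are
path categories, a functor $H\colon\CC\to\CD$, and a \emph{Kleisli law}
$\kappa$. The latter is a natural transformation
$\kappa_A\colon\D HA\to H\C A$ such that
\[
  \text{(K1)}\quad H(\eps_A)\,\kappa_A=\eps_{HA},
  \qquad\qquad
  \text{(K2)}\quad H(\delta_A)\,\kappa_A=\kappa_{\C A}\,\D(\kappa_A)\,\delta_{HA}.
\]
For a $\D$-coalgebra $X$ and a $\C$-coalgebra $(Z,\zeta)$, a
\emph{heteromorphism} $X\to[Z]$ is a morphism $x\colon X\to HZ$ of $\CD$ with
\[
  H(\zeta)\,x=\kappa_Z\,x^*.
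\]
We say that a coalgebra morphism $u\colon N\to Z$ \emph{supports} $x$ if
$x=H(u)\,y$ for some $y\colon X\to HN$ in $\CD$. In these terms, the
decomposition axioms of~\cite{JMS25} read as follows.
\begin{itemize}
\item[(S2$''$)] Each heteromorphism $P\to[Z]$, with $P$ a path, is supported by
  a path embedding.
\item[(S2$'$)] Each such heteromorphism has a \emph{least} supporting path
  embedding, that is, one which factors in $\EM\C$ through all the others.
\end{itemize}

\begin{rem}[Several arguments]\label{r:arity}
For a family of comonads $\C_i$ on $\CC_i$, these definitions are applied to
$\C=\prod_i\C_i$ on $\CC=\prod_i\CC_i$. Here $\EM\C=\prod_i\EM{\C_i}$, and
quotients, embeddings and paths are taken componentwise. Fillers can be chosen
componentwise too, so a tuple of (open) pathwise-embeddings is an (open)
pathwise-embedding. Hence it suffices to treat unary operations.
\end{rem}

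\section{FVM theorems for the full logic}\label{s:full}

From now on we assume that $\EM\D$ has equalisers. We begin with two immediate
consequences of the definition of a Kleisli law.
\begin{itemize}
\item[(H1)] \emph{If $m\colon X\to FHA$ is a coalgebra morphism, then
  $\kappa_Am$ is a heteromorphism $X\to[FA]$, and it determines $m$.}

  As $(\kappa_Am)^*=\D(\kappa_A)\,\delta_{HA}\,m$, the first claim is (K2)
  precomposed with $m$. The second holds because $\eps m=H(\eps_A)\,\kappa_Am$
  by (K1).
\item[(H2)] \emph{Let $u\colon(N,\nu)\to(Z,\zeta)$ be a coalgebra morphism. If
  $y\colon X\to HN$ is a heteromorphism then so is $H(u)\,y$. The converse
  holds if $H(\C u)$ is monic.}

  Indeed, $H(\zeta)H(u)\,y=H(\C u)\,H(\nu)\,y$ and, by naturality,
  $\kappa_Z\,(H(u)\,y)^*=H(\C u)\,\kappa_N\,y^*$.
\end{itemize}

\subsection{The span}\label{s:span}
Given a $\C$-coalgebra $(Z,\zeta)$, let $\iota\colon W\to FHZ$ be the equaliser
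in $\EM\D$ of
\[
  (H(\zeta)\,\eps)^*,\ (\kappa_Z)^*\colon FHZ\to FH\C Z,
\]
and put $w=\eps\iota\colon W\to HZ$. Composing with $\eps$ shows that
$x^*\colon X\to FHZ$ equalises this pair exactly when
$H(\zeta)\,x=\kappa_Z\,x^*$. So the universal property of the equaliser says:
\begin{itemize}
\item[(U)] \emph{The map $j\mapsto wj$ is a bijection from coalgebra morphisms
  $X\to W$ to heteromorphisms $X\to[Z]$.}
\end{itemize}
For a coalgebra morphism $f\colon Z\to FA$ define
\[
  \ell_f=(H(\eps_Af)\,w)^*\colon W\to FHA.
\]
Since $\kappa$ is natural, $w$ is a heteromorphism, and
$\C(\eps_Af)\,\zeta=(\eps_Af)^*=f$, we have
\begin{equation}\label{eq:leg}
  \kappa_A\,\ell_f
  =H(\C(\eps_Af))\,\kappa_Z\,w^*
  =H(\C(\eps_Af)\,\zeta)\,w
  =H(f)\,w .
\end{equation}

\subsection{Partial sections}
Call a coalgebra morphism $d\colon N\to Z$ a \emph{partial section} of $f$ if
$fd$ is an embedding. In the next lemma no coalgebra is required to be a path,
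which is why it serves for both halves of the theorem.

\begin{lem}\label{l:section}
Assume that $H$ preserves embeddings. A commutative square $\ell_f\,e=mh$ in
$\EM\D$ has a filler provided that $f$ has a partial section $d$ such that $d$
supports $we$ and $fd$ supports $\kappa_Am$.
\end{lem}
\begin{proof}
Write $we=H(d)\,x$ and $\kappa_Am=H(fd)\,y$. Both $H(fd)$ and $H(\C(fd))$ are
embeddings, hence monic. By (H1) and (H2), $y$ is a heteromorphism, and then so
is $H(d)\,y$. By (U) there is a coalgebra morphism $j$ with $wj=H(d)\,y$.

By~\eqref{eq:leg}, $\kappa_A\ell_f\,j=H(fd)\,y=\kappa_Am$, so $\ell_f\,j=m$ by
(H1). Again by~\eqref{eq:leg},
\[
  H(fd)\,x=\kappa_A\ell_f\,e=\kappa_Amh=H(fd)\,yh ,
\]
so $x=yh$. Therefore $wjh=H(d)\,x=we$, and $jh=e$ by (U).
\end{proof}

\begin{thm}[{\cite[Theorem~6.9]{JMS25}}]\label{t:full}
Let $\C_i$ $(i\in I)$ and $\D$ be comonads on $\CC_i$ and $\CD$ whose categories
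of coalgebras are path categories, and let $\EM\D$ have equalisers. Suppose that
$H\colon\prod_i\CC_i\to\CD$ preserves embeddings and has a Kleisli law
$\D H\Rightarrow H\prod_i\C_i$ satisfying \textup{(S2$'$)}. Then
\[
  A_i\equiv_{\C_i}B_i\ \text{ for all } i
  \quad\text{implies}\quad
  H((A_i)_i)\equiv_\D H((B_i)_i).
\]
\end{thm}
\begin{proof}
By Remark~\ref{r:arity} we have a span
$FA\xleftarrow{f}Z\xrightarrow{g}FB$ of open pathwise-embeddings, where
$A=(A_i)_i$ and $B=(B_i)_i$. We show that
\[
  FHA\xleftarrow{\ \ell_f\ }W\xrightarrow{\ \ell_g\ }FHB
\]
is such a span as well. By symmetry, we need only consider $\ell_f$.

Let $e\colon P\emb W$ be a path embedding. By (U) and (S2$'$), $we=H(p)\,x$ for
some path embedding $p$ into $Z$ and some $x$. As $f$ is a pathwise-embedding,
$p$ is a partial section of $f$. By~\eqref{eq:leg},
\begin{equation}\label{eq:support}
  \kappa_A\ell_f\,e=H(fp)\,x, \qquad\text{where $H(fp)$ is an embedding.}
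\end{equation}

\emph{Pathwise-embedding.} Factor $\ell_f\,e=mh$ with $h$ a quotient and $m$ an
embedding. The square $H(fp)\,x=(\kappa_Am)\,h$ then has a filler in $\CD$, so
$fp$ supports $\kappa_Am$. Lemma~\ref{l:section}, with $d=p$, gives $j$ such
that $jh=e$. Hence $h$ is an embedding, and so is $mh=\ell_f\,e$.

\emph{Openness.} Now let $\ell_f\,e=mh$ with $h$ and $m$ path embeddings. By
(H1) and (S2$'$), some path embedding $q$ supports $\kappa_Am$. The
heteromorphism $\kappa_A\ell_f\,e=\kappa_Amh$ is then supported by both $fp$ and
$q$. Its least supporting path embedding $r$ therefore satisfies
\[
  r=fps=qt \qquad\text{and}\qquad \kappa_A\ell_f\,e=H(r)\,z
\]
for some coalgebra morphisms $s,t$ and some $z$. Cancelling $H(fp)$
in~\eqref{eq:support} gives $x=H(s)\,z$. Since $r$ is a path embedding, so are
$ps$ and $t$. As $f$ is open, there is $d$ with $dt=ps$ and $fd=q$. This $d$ is
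a partial section, it supports $we=H(ps)\,z=H(d)H(t)\,z$, and $fd=q$ supports
$\kappa_Am$. Lemma~\ref{l:section} provides the required filler.
\end{proof}

\begin{rem}[Comparison]\label{r:compare}
The object $W$ is the value at $Z$ of the lifting $\widehat H$
of~\cite{JMS25}. In the numbering of that paper, (U) is Proposition~6.3, and
(H2) is contained in Lemmas~6.1 and~6.6. Both proofs obtain openness by lifting
a supporting path along $f$. The following steps of the original are not needed
here:
\begin{itemize}
\item making $\widehat H$ a functor and proving $\widehat HF\cong FH$
  (Theorem~5.8), since $\ell_f$ is defined directly with codomain $FHA$;
\item proving that $\widehat H$ preserves embeddings and inherits minimal
  decompositions (Propositions~6.5 and~6.7), since supports are used only in
  the base category;
\item comparing the minimal decompositions on the two sides of a
  pathwise-embedding (Lemma~5.16), since $p$ may be any supporting path.
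\end{itemize}
Minimality is invoked once, over the cofree coalgebra $FA$, and only to find a
supporting path that lies below two given ones.
\end{rem}

\section{FVM theorems for existential fragments}\label{s:exist}

Write $A\Rrightarrow_{\exists\C}B$ if there is a pathwise-embedding $FA\to FB$.
The first half of the preceding proof already handles this relation.

\begin{thm}[{\cite[Theorem~7.1]{JMS25}}]\label{t:exist}
Assume the hypotheses of Theorem~\ref{t:full}, with \textup{(S2$''$)} in place of
\textup{(S2$'$)}. If $A_i\Rrightarrow_{\exists\C_i}B_i$ for all $i$, then
$H((A_i)_i)\Rrightarrow_{\exists\D}H((B_i)_i)$.
\end{thm}
\begin{proof}
Let $g\colon FA\to FB$ be a pathwise-embedding, and take $Z=FA$. Then $\ell_g$
is a pathwise-embedding, as that part of the proof of Theorem~\ref{t:full} used
neither openness nor minimality. By (H1) and (U) there is $j\colon FHA\to W$
with $wj=\kappa_A$. By~\eqref{eq:leg} and (H1), $\ell_{\id}\,j=\id$, so $j$ is
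an embedding. Hence $\ell_g\,j\colon FHA\to FHB$ is a pathwise-embedding.
\end{proof}

\section{FVM theorems for tree-like coalgebras}\label{s:tree}

Lemma~\ref{l:section} uses preservation of embeddings only to cancel $H(fd)$
and $H(\C(fd))$. If $fd=\id$, there is nothing to cancel. We now show that the
usual game comonads have enough sections of this kind.

Order the path embeddings into an object $Y$ by factorisation, identifying two
that factor through each other. Call $Y$ \emph{tree-like} if the result is a
small poset with a least element, in which every principal down-set is a finite
chain, and if $Y$ is the colimit of this diagram of paths.

\begin{exa}
The cofree coalgebras of the Ehrenfeucht--Fra\"iss\'e, pebbling and modal
comonads $\E_k$, $\mathbb P_k$, $\mathbb M_k$ of~\cite{AS21} are tree-like. A
path embedding into $FA$ amounts to the set of prefixes of one play, where the
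empty chain is also allowed for $\E_k$ and $\mathbb P_k$. The colimit property
holds because every element and every related tuple of $FA$ lies in such a set.
\end{exa}

\begin{lem}\label{l:total}
Let $f\colon Z\to Y$ be an open pathwise-embedding with $Y$ tree-like. For each
path embedding $p$ into $Z$ there is $d\colon Y\to Z$ with $fd=\id$ and
$dfp=p$.
\end{lem}
\begin{proof}
Choose a representative $q$ of each node in the tree of $Y$, with $fp$
representing its own node. By recursion on height we choose $d_q$ with
$fd_q=q$. If $q=fpt$ for some $t$, put $d_q=pt$; this case includes the root.
Otherwise $q$ has a parent $q'=qt$. Both $d_{q'}$ and $t$ are path embeddings,
because $fd_{q'}=qt=q'$ is one. Openness gives $d_q$ with $d_q\,t=d_{q'}$ and
$fd_q=q$. The $d_q$ form a cocone, so there is $d$ with $dq=d_q$ for all $q$.
Then $dfp=p$, and $fd=\id$ because $fdq=q$ for all $q$.
\end{proof}

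With total sections we can also relax the notion of support, in the manner of
nominal sets~\cite{GP02}.
\begin{itemize}
\item[(S)] For each heteromorphism $x\colon P\to[Z]$, with $P$ a path, there is
  a path embedding $p$ into $Z$ such that $H(u)\,x=x$ for every coalgebra
  morphism $u\colon Z\to Z$ with $up=p$.
\end{itemize}
Any path embedding that supports $x$ has this property, so (S2$''$) implies (S).

\begin{thm}\label{t:tree}
If all cofree $\C_i$-coalgebras are tree-like, then Theorem~\ref{t:full} holds
with \textup{(S)} in place of \textup{(S2$'$)}, and without the assumption that
$H$ preserves embeddings.
\end{thm}
\begin{proof}
We use the same span, whose construction in Section~\ref{s:span} involved
neither hypothesis. Let $e\colon P\emb W$ be a path embedding, and take $p$ for
$we$ as in (S). Lemma~\ref{l:total}, applied in each component, gives
$d\colon FA\to Z$ with $fd=\id$ and $dfp=p$. By (H1), (H2) and (U) there is
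$j\colon FHA\to W$ with $wj=H(d)\,\kappa_A$. By~\eqref{eq:leg} and the choice
of~$p$,
\[
  \kappa_A\ell_f\,j=H(fd)\,\kappa_A=\kappa_A
  \qquad\text{and}\qquad
  wj\ell_f\,e=H(df)\,we=we .
\]
Thus $\ell_f\,j=\id$ and $j\ell_f\,e=e$. It follows that $\ell_f\,e$ is an
embedding, and that $jm$ fills any square $\ell_f\,e=mh$.
\end{proof}

\begin{exa}
Consider structures with one binary relation $R$. The elements of $\E_kA$ are
the non-empty words over $A$ of length at most $k$. Two words are related if one
is a prefix of the other and their last letters are related. The counit takes
the last letter of a word, and the comultiplication lists its prefixes.

Let $H$ keep the universe and replace $R$ by $R\circ R$. This functor does not
preserve embeddings, as the inclusion of $\{0,2\}$ in $0\to1\to2$ shows, so
Theorem~\ref{t:full} does not apply to it. The inclusion of words is a
homomorphism $\kappa_A\colon\E_kHA\to H\E_{k+1}A$. Indeed, if two comparable
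words end in $a$ and $c$, with $R(a,b)$ and $R(b,c)$, then appending $b$ to the
longer word gives an intermediate element of $\E_{k+1}A$. Naturality, (K1) and
(K2) are clear on underlying sets.

A heteromorphism $x$ from a chain $c_1<\dots<c_n$ to $(Z,\zeta)$ satisfies
$\zeta(x(c_n))=[x(c_1),\dots,x(c_n)]$, so its image is the path of $Z$ ending in
$x(c_n)$. For the empty chain the image is the empty path. If $u$ fixes this
path pointwise then $H(u)\,x=x$, so (S) holds. As $\EM{\E_k}$ has
equalisers~\cite[Corollary~5.7]{JMS25}, Theorem~\ref{t:tree} recovers the
familiar fact that $A\equiv_{\E_{k+1}}B$ implies $HA\equiv_{\E_k}HB$.
\end{exa}

\section{Conclusion}

The categorical FVM theorem needs one equaliser and one lemma about partial
sections. This proof also shows what two of its hypotheses are for. Minimality
produces a partial section that covers a given lifting problem, and
preservation of embeddings allows us to cancel along it. Total sections do both
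jobs, so neither hypothesis is needed for $\E_k$, $\mathbb P_k$ and
$\mathbb M_k$.

\end{document}
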